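# Optimal Bounds on the Signatures of Turns in Multiple Field Inflation

Claude

*Autonomous unpublished manuscript*

## Abstract

A turn of the inflationary trajectory couples the curvature perturbation to the other fields and changes its power spectrum. Analytical predictions exist for slow turns, for heavy fields, for constant turns and for a few special profiles. We ask what can be said without these assumptions. For any number of fields, any masses and any time dependence of the turn, we find the exact range of the ratio $\mathcal P_{\mathcal R}/\mathcal P_0$ between the spectrum and its single field value, in terms of one weighted turning angle $\Theta$. The supremum is $1+4\Theta^2$ for $\Theta\le\frac12$ and $2e^{2\Theta-1}$ beyond, and the infimum is also explicit. The result holds in linear perturbation theory and needs no slow-roll approximation. In the slow-roll limit we obtain bounds in terms of the geometric angle for all non-negative entropy masses. We then show that the growth exponents known for the top-hat turn and the constant turn are the largest possible at given duration and given rate. Finally we bound the effect of heavy fields without integrating them out.

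## 1 Introduction

When is the single field power spectrum reliable, and how wrong can it be? Welling's thesis [1] addressed this question by comparing two approximation schemes. The slow-roll-slow-turn scheme [2] was found to need a nearly constant turn rate $|\eta^\perp|\lesssim0.04$ around Hubble radius crossing. The second scheme [3] assumes a large mass hierarchy and an adiabatic turn, and gives $\mathcal P_{\mathcal R}\approx\mathcal P_0/c_s$ when the turn is constant. Intermediate masses and more than two fields were left open. The thesis also searched numerically for turns that raise the spectrum by a factor of about five.

Much has been learned since then, as Table 1 shows. Each of these results concerns a particular profile of the turn, and we know of no optimal statement that covers all profiles.

| Authors | Turn (two fields) | Result |
|---|---|---|
| Huenupi, Muñoz, Palma, Sypsas [4] | constant, any mass | exact spectrum in de Sitter space |
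| Putti, Roest [5] | constant, and one special pulse | exact spectrum in power-law inflation; exact modes for the pulse |
| Palma, Sypsas, Zenteno [6]; Fumagalli et al. [7] | one strong turn | approximate exponential peak, $\sim\frac14e^{2\Theta}$ for a short top-hat [6] |
| Boutivas et al. [8] | several sharp turns | combined enhancement |

*Table 1: The closest earlier work.*

> **Research question.** Suppose that we know only the total angle of a turn, or its duration, or its maximal rate. Which values can $\mathcal P_{\mathcal R}/\mathcal P_0$ take?

We borrow three ideas.

- The curvature momentum removes the derivative mixing from the equations, as in [5].
- Visser and Boonserm [10] bounded the Bogoliubov coefficients of a single oscillator with the help of an auxiliary frequency. Our energy estimates are in the same spirit.
- Kraus, Hammerer, Giedke and Cirac [9] found the maximal squeezing of two oscillators with a bilinear coupling, using alternating pulses. Translated to two-field inflation, their result gives $e^{-2\Theta}\le\mathcal P_{\mathcal R}/\mathcal P_0\le e^{2\Theta}$ for the weighted angle.

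The optimum in [9] is reached by a mixture of the two oscillators. The curvature perturbation belongs to only one of them, and its optimal bounds turn out to be strictly stronger.

Section 2 sets up the problem and Section 3 solves it for a given weighted angle. Section 4 treats four cases in the slow-roll limit and ends with an overview. The longer computations are in the Appendix.

## 2 Framework

### 2.1 Set-up

We consider $n+1$ scalar fields with an arbitrary field metric and potential, minimally coupled to gravity. As in [1], $N$ counts e-folds, a semicolon denotes $d/dN$, and $\epsilon=-\dot H/H^2>0$.

Let $T$ be the unit tangent of the trajectory. We choose unit normals $e_i$ that do not rotate among themselves,
$$D_tT=-H\eta^ie_i,\qquad D_te_i=H\eta^iT .$$
The vector $\eta\in\mathbb R^n$ generalizes the turn parameter $\eta^\perp$. Its direction may change freely, so the trajectory may have any torsion. The total angle is
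$$\Theta=\int|\eta|\,dN .$$
We take $\eta$ to be piecewise continuous and to vanish outside a finite interval, which can be arbitrarily long.

The entropy mass matrix, in Hubble units, is
$$\mu^2=m^2+3\eta\eta^T ,$$
where $H^2m^2$ is the normal block of $\nabla_a\nabla_bV-\dot\sigma^2R_{acdb}T^cT^d$ and $\dot\sigma$ is the field speed.

The functions $\epsilon$, $\eta$ and $\mu^2$ can be prescribed independently. For two fields, take the metric $(1+f(\phi)\psi)^2d\phi^2+d\psi^2$ near the trajectory $\psi=0$, and choose $f$, $V$, $V_\psi$ and $V_{\psi\psi}$ along it (compare [6]).

### 2.2 Perturbation equations

Put $Z=a\sqrt{2\epsilon}M_P$ and $u^i=aQ^i$, where $Q^i$ are the normal field perturbations. In our frame the quadratic action [1, 11], gravity included, is
$$S_2=\frac12\int d\tau\,d^3x\Big[(Z\partial_\tau\mathcal R+2aH\eta\cdot u)^2-Z^2(\nabla\mathcal R)^2+|\partial_\tau u|^2-|\nabla u|^2-a^2H^2u^T(\mu^2-2+\epsilon)u\Big].$$

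Fix a wavenumber $k$. From now on a prime denotes the derivative with respect to $z=-k\tau$, which increases towards the past. Define
$$\gamma=\frac{2aH}{k}\eta,\qquad U=\frac{a^2H^2}{k^2}(\mu^2-2+\epsilon),\qquad w=-Z\mathcal R'+\gamma\cdot u ,$$
so that $\int|\gamma|dz=2\Theta$.

The equation of motion of $\mathcal R$ reads $\mathcal R=(Zw)'/Z^2$. Inserting it into the definition of $w$, and adding the equation for $u$, gives
$$w''+\big[1-Z(1/Z)''\big]w=\gamma\cdot u,\qquad u''+(1+U)u=\gamma w. \tag{1}$$
We assume that $Z'/Z\to0$ and that $Z(1/Z)''$ and $U$ are integrable as $z\to\infty$. The Bunch–Davies vacuum is then well defined.

### 2.3 Quantization and the power spectrum

Let $\alpha(z)\in\mathbb R^2$ and the $2n\times n$ matrix $B(z)$ collect the real solutions of (1) with $\gamma=0$, normalized by
$$\alpha\to(\cos z,\sin z),\qquad B^T\to(\cos z\,\mathbb 1,\ \sin z\,\mathbb 1)\qquad(z\to\infty).$$
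Write $(w,w')=(\alpha\cdot\xi,\alpha'\cdot\xi)$ and $(u,u')=(B^T\chi,B'^T\chi)$. Variation of constants turns (1) into
$$\xi'=J\alpha\,(\beta\cdot\chi),\qquad \chi'=J\beta\,(\alpha\cdot\xi),\qquad \beta=B\gamma, \tag{2}$$
where $J$ is the rotation by $90^\circ$ in each phase plane. Before the turn the operators $(\xi,\chi)$ are constant, with symmetrized covariance $\mathbb 1/2k$.

At the time of observation $z_f$ we have $\mathcal R=r\cdot\xi$, and the vector $r$ does not depend on $\gamma$. We denote by $\mathcal P_0$ the spectrum at $z_f$ for $\gamma=0$. It is the single field spectrum for the same expansion history.

Let $(x,y)$ be the real solution of (2) that has, at $z_f$,
$$y=0,\qquad Jx=r/|r| .$$
By (2), $Jx\cdot\xi+Jy\cdot\chi$ is conserved, and at $z_f$ it equals $\mathcal R/|r|$. Evaluating its variance before the turn gives
$$\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}=\big(|x|^2+|y|^2\big)_{z\to\infty}. \tag{3}$$
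The spectrum is therefore the squared length of one classical solution, evolved backwards in time.

## 3 Optimal bounds for any background

We define the weighted angle
$$\Theta_k=\frac12\int_{z_f}^\infty|\alpha||\beta|\,dz=2k\int dN\,\sqrt{\langle w^2\rangle_0\,\langle(\eta\cdot u)^2\rangle_0}.$$
It involves only the variances of the uncoupled modes. For a turn deep inside the Hubble radius it reduces to $\Theta$. With $\Theta_*=\sqrt2-\frac12$, let
$$F_+(\Theta)=\begin{cases}1+4\Theta^2,&\Theta\le\frac12,\\[2pt] 2e^{2\Theta-1},&\Theta\ge\frac12,\end{cases}$$
$$F_-(\Theta)=\begin{cases}\displaystyle\min_{0\le t\le2\Theta}\big[t^2+(1-2t\Theta+t^2)^2\big],&\Theta\le\Theta_*,\\[6pt] 2(\sqrt2-1)^2e^{-2(\Theta-\Theta_*)},&\Theta\ge\Theta_*.\end{cases}$$

**Theorem 1.** *For any number of fields, any background, any mass matrix and any turn,*
$$F_-(\Theta_k)\le\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}\le F_+(\Theta_k). \tag{4}$$
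*Both bounds are optimal. For every fixed background, mass matrix, $k$ and $z_f$, they are the infimum and the supremum over smooth turns with the given $\Theta_k$.*

**Reduction to a plane.** Put $X=|x|$ and $Y=|y|$, and let hats denote unit vectors. Equation (2) gives
$$X'=(\hat x\cdot J\alpha)(\hat y\cdot\beta)\,Y,\qquad Y'=(\hat x\cdot\alpha)(\hat y\cdot J\beta)\,X .$$
The vectors $\alpha$ and $J\alpha$ are orthogonal and equally long, and so are $\beta$ and $J\beta$. By the Cauchy–Schwarz inequality, the absolute values of the two coefficients add up to at most $|\alpha||\beta|$. On the set where $X$ or $Y$ vanishes, both derivatives are zero almost everywhere, and we set both coefficients to zero.

In the variable $s=\int_{z_f}^z|\alpha||\beta|dz$ we therefore have
$$\frac{dX}{ds}=pY,\qquad \frac{dY}{ds}=qX,\qquad |p|+|q|\le1, \tag{5}$$
with $(X,Y)=(1,0)$ at $s=0$ and $0\le s\le S=2\Theta_k$. The masses and the number of fields have dropped out.

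**Solution of the planar problem.** Appendix A.1 shows that the extreme values of $X^2+Y^2$ at $s=S$ are $F_\pm(\Theta_k)$. With (3), this proves (4). The extremes are reached as follows.

- For the maximum, take $(p,q)=(0,1)$ up to $s=1$ and $(\frac12,\frac12)$ afterwards.
- For the minimum with $\Theta_k\le\Theta_*$, take $(0,1)$ up to the minimizing $t$ in $F_-$, and then $(-1,0)$.
- For the minimum with $\Theta_k>\Theta_*$, follow the path for $\Theta_*$, which ends at $X=Y=\sqrt2-1$, and continue with $(-\frac12,-\frac12)$.

**Realization by turns.** We turn in one fixed normal direction. Rotate the $\xi$-plane so that $x(z_f)=(1,0)$, and rotate the phase plane of that normal field by the same angle. At large $z$ the vector $\alpha$ then runs around the unit circle, and $\beta/\gamma-\alpha\to0$.

Suppose that $x=(X,0)$ and $y=(0,Y)$. Apply a narrow pulse with $\int\gamma\,dz=\sigma$, which costs an angle $|\sigma|/2$. In the limit of large $z$ and zero width, (2) shows that

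- a pulse placed where $\alpha=(1,0)$ gives $Y\to Y+\sigma X$ and leaves $X$ fixed;
- a pulse placed where $\alpha=(0,1)$ gives $X\to X-\sigma Y$ and leaves $Y$ fixed.

Both preserve the form of $x$ and $y$, and $\sigma$ can have either sign. This realizes $(p,q)=(0,\pm1)$ and $(\pm1,0)$. Alternating many small pulses realizes $\pm(\frac12,\frac12)$, by the Lie product formula.

A finite sequence of pulses can be moved to arbitrarily large $z$ by shifts of $2\pi$, and each pulse can be smooth and arbitrarily narrow. In this limit $\Theta_k/\Theta\to1$, and a rescaling of $\gamma$ by a factor tending to one fixes the value of $\Theta_k$. Hence both bounds are approached. ∎

Using $(1-d)^2\ge1-2d$ in the definition of $F_-$, we find in particular
$$-\tfrac43\Theta_k^2\le\frac{\mathcal P_{\mathcal R}-\mathcal P_0}{\mathcal P_0}\le4\Theta_k^2\qquad(\Theta_k\le\tfrac12). \tag{6}$$
This replaces the slow-turn condition of [1] by an error bound with optimal constants. The turn rate need not be small or constant.

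## 4 Bounds in the slow-roll limit

We now express the bounds in background quantities alone. In this section $H$ and $\epsilon$ are constant, corrections of order $\epsilon$ are dropped, and $z_f\to0$. We take $\mu^2$ to be bounded, continuous and piecewise smooth. For $\Psi=(w,u)$, equation (1) becomes
$$\Psi''+K\Psi=0,\qquad K=\begin{pmatrix}1&-\gamma^T\\-\gamma&1+U\end{pmatrix},\qquad \gamma=\frac{2\eta}{z},\quad U=\frac{\mu^2-2}{z^2}. \tag{7}$$

Let $z_e$ mark the end of the turn. Since $Z\propto1/z$, we have $\mathcal R\propto zw'-w\to-w(0)$. Equation (3) now reads
$$\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}=\lim_{z\to\infty}\big(|\Psi|^2+|\Psi'|^2\big),\qquad\text{where }\Psi=(\sin z,0)\text{ for }z<z_e. \tag{8}$$

A rapidly falling mass can excite the isocurvature modes even without a turn, so we must keep track of it. Any $\mu^2\ge0$ can be split as
$$\mu^2=\mu_h^2+\delta,\qquad \mu_h^2\ge2,\qquad\|\delta\|\le2 .$$
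For $\mu^2\ge2$ we may take $\delta=0$. Define
$$U_h=\frac{\mu_h^2-2}{z^2},\qquad \mathcal D=-z^3U_h'=(\mu_h^2)^{;}+2(\mu_h^2-2).$$
For $z>z_e$, let $\kappa(z)$ be the smallest non-negative number with $U_h'\le\kappa(1+U_h)$, and put $\kappa=0$ for $z<z_e$. We write $\mathcal K=\int\kappa\,dz$.

Note that $\mathcal K=0$ whenever $\mathcal D\ge0$, which includes all constant masses. Another example is a two-field valley with constant $m^2>2$ and a turn rate with a single peak. There $\kappa\,dz\le\max(0,-d\mu^2)/(\mu^2-2)$, with $d\mu^2$ taken forward in time, so
$$e^{\mathcal K}\le1+\frac{3\eta_{\max}^2}{m^2-2}.$$

### 4.1 Case 1: a given angle

**Theorem 2.**

*(a) If $\delta=0$ and $\mathcal D\ge0$, then $F_-(\Theta)\le\mathcal P_{\mathcal R}/\mathcal P_0\le F_+(\Theta)$ for all $k$, and both bounds are optimal.*

*(b) If $\delta=0$, then $|\mathcal P_{\mathcal R}/\mathcal P_0-1|\le e^{\mathcal K}\,[F_+(\Theta)-1]$.*

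*(c) For every $\mu^2\ge0$, we have $|\mathcal P_{\mathcal R}/\mathcal P_0-1|\le41\,e^{\mathcal K}\sinh^2\Theta$.*

Part (a) follows from the classical Sonin–Pólya argument. Take an uncoupled solution $u=B^Te$ with $|e|=1$. The quantity $|u|^2+u'^T(1+U)^{-1}u'$ has derivative
$$-u'^T(1+U)^{-1}U'(1+U)^{-1}u'\ge0,$$
and it tends to $1$ as $z\to\infty$. Hence $\|B\|\le1$. Since $|\alpha|=1$, we get $\Theta_k\le\Theta$. The functions $F_\pm$ are monotonic, so Theorem 1 gives the bounds, and the pulses of Section 3 show that they are optimal.

Parts (b) and (c) are proved in Appendix A.2.

The pulses approach $F_+(\Theta)$ for any masses, and $41\sinh^2\Theta\le14\,[F_+(\Theta)-1]$. For $\mathcal K=0$, the upper bound in (c) is thus within a factor of 14 of optimal at every angle.

The condition $\mu^2\ge0$ cannot be dropped. For a constant $\mu^2<0$, one narrow pulse at $z$ adds $4\Theta^2|B|^2\sin^2z$ to the ratio, and this diverges as $z\to0$.

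### 4.2 Case 2: a given duration

Suppose that the turn lasts for a conformal time $\Delta\tau$, and put $\ell=k\Delta\tau$.

**Theorem 3.** *If $\delta=0$ and $\ell\le\Theta$, then*
$$\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}\le e^{\mathcal K}\Big(\frac{2\Theta}{\ell}-1\Big)\exp\Big[2\sqrt{\ell(2\Theta-\ell)}\Big]. \tag{9}$$
*For $\delta\ne0$ the same bound holds with an extra factor $e^{2/z_e}$.*

To see this, take a constant $\omega\ge1$ and set $E_\omega=|\Psi'|^2+\omega^2|\Psi|^2+u^TU_hu$. From (7),
$$E_\omega'=2(\omega^2-1)\Psi\cdot\Psi'+2(w'\gamma\cdot u+w\gamma\cdot u')+u^TU_h'u-\frac{2u'^T\delta u}{z^2}.$$
The second term is at most $2|\gamma||\Psi||\Psi'|$, and $2|\Psi||\Psi'|\le E_\omega/\omega$. Therefore
$$E_\omega'\le\Big[\frac{\omega^2-1+|\gamma|}{\omega}+\kappa+\frac{\|\delta\|}{z^2}\Big]E_\omega .$$

We start from $E_\omega(z_e)\le\omega^2$ and integrate across the turn with $\omega^2=2\Theta/\ell-1$. The first term in the bracket integrates to $2\omega\ell$. Beyond the turn we continue with $E_1\le E_\omega$, whose limit is (8). This gives (9). ∎

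The exponent in (9) is the one found in [6] for a top-hat turn, so no other profile can beat it. In fact the whole bound is nearly attained. Take $\mu^2=2$, a constant $\gamma=2\Theta/\ell$ and $z_e=\pi/2$. Then $w+u=\cosh\omega(z-z_e)$ during the turn, and
$$\mathcal P_{\mathcal R}/\mathcal P_0\ge\tfrac12\omega^2\sinh^2\omega\ell .$$
For large $\omega\ell$ this is one eighth of (9).

### 4.3 Case 3: a given turn rate

A long turn has a large angle. The next bound does not depend on the duration at all.

**Theorem 4.** *Let $\delta=0$ and $\mathcal D\ge0$. Suppose that $|2\eta|\le\lambda$ and $|2\eta^{;}|\le b\lambda$ at all times, with $\lambda\ge1$. Then*
$$\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}\le(e\lambda)^{9+4b}\,e^{\pi\lambda}. \tag{10}$$

The proof is in Appendix A.3. For a constant turn with $\mu^2=2$, the exact result of [4] is $\sinh(\pi\lambda)/\pi\lambda$. The exponent $\pi\lambda$ is therefore optimal. At fixed $b$, neither time dependence nor additional fields can increase it.

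### 4.4 Case 4: a mass hierarchy

Smooth turns in heavy directions have a much smaller effect than the angle alone suggests. Define
$$c^2=1-4\eta^T(z^2+\mu^2-2)^{-1}\eta .$$
For two fields this is the squared speed of sound of [1], with $\mu^2$ replaced by $\mu^2-2$.

**Theorem 5.** *Let $\delta=0$ and $\mathcal D\ge0$, and let $\eta$ be continuous and piecewise smooth. If $\mathcal D>0$ and $c^2>0$ during the turn, then*
$$\Big|\ln\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}\Big|\le I\equiv4\int dN\,\frac{(\eta+\eta^{;})^T\mathcal D^{-1}(\eta+\eta^{;})}{c^2}. \tag{11}$$

Here we use $E=|\Psi'|^2+\Psi^TK\Psi$. Minimizing over $u$ shows that $E\ge c^2w^2$. We have $\gamma'=-2(\eta+\eta^{;})/z^2$, and completing the square in $u$ gives
$$E'=-2w\,\gamma'\cdot u-\frac{u^T\mathcal Du}{z^3}\le z^3\,\gamma'^T\mathcal D^{-1}\gamma'\,w^2\le\frac{4(\eta+\eta^{;})^T\mathcal D^{-1}(\eta+\eta^{;})}{z\,c^2}\,E .$$
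Outside the turn $E'\le0$. Every solution with $E=1$ for $z<z_e$ thus has $E(\infty)\le e^I$. Applied to the solution in (8), this is the upper bound.

For the lower bound, apply the same estimate to the solution $\tilde\Psi$ that equals $(\cos z,0)$ for $z<z_e$. The Wronskian $\Psi'\cdot\tilde\Psi-\Psi\cdot\tilde\Psi'$ equals $1$ at all times. The Cauchy–Schwarz inequality then gives
$$1\le E(\infty)\,\tilde E(\infty)\le e^{I}\,\mathcal P_{\mathcal R}/\mathcal P_0 .\qquad∎$$

For a constant large mass and $c\approx1$, the bound is $I\approx2\mu^{-2}\int(|\eta|^2+|\eta^{;}|^2)\,dN$. It holds for all wavenumbers and involves no derivative expansion.

### 4.5 Overview

| Given | Regime of validity | Upper bound on $\mathcal P_{\mathcal R}/\mathcal P_0$ | Sharpness |
|---|---|---|---|
| weighted angle | any background and masses | $F_+(\Theta_k)$ | optimal, as is the lower bound $F_-$ |
| angle | $\mu^2\ge2$, $\mathcal D\ge0$ | $F_+(\Theta)$ | optimal, as is the lower bound $F_-$ |
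| angle | $\mu^2\ge0$ | $1+41e^{\mathcal K}\sinh^2\Theta$ | within a factor 14 for $\mathcal K=0$ |
| angle and duration | $\mu^2\ge2$, $\ell\le\Theta$ | equation (9) | within a factor 8 for $\mathcal K=0$ and large exponent |
| rate | $\mu^2\ge2$, $\mathcal D\ge0$ | $(e\lambda)^{9+4b}e^{\pi\lambda}$ | optimal exponent |
| smooth profile | $\mu^2\ge2$, $\mathcal D>0$, $c^2>0$ | $e^{I}$ | not claimed |

*Table 2: Summary of the bounds. Each holds for any number of fields. All rows except the first use the slow-roll limit.*

## 5 Conclusion and Discussion

We have determined the exact range of the curvature power spectrum over all turns of a given weighted angle. The result covers the intermediate masses and the additional fields left open in [1], and the general time dependence that the exact solutions [4, 5] do not reach.

The bounds give thresholds that hold for every profile. Under the conditions of Theorem 2(a):

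- A change of one percent requires $\Theta\ge0.05$.
- The factor of five sought in [1] requires $\Theta\ge\frac12(1+\ln\frac52)\approx0.96$.
- The factor $10^7$ usually quoted for primordial black holes requires $\Theta\ge\frac12\big(1+\ln(5\times10^6)\big)\approx8.21$.

None of these thresholds can be raised. For arbitrary constant non-negative masses, Theorem 2(c) shows that a factor $10^7$ still requires $\Theta>6.89$, which is more than a full revolution.

These statements concern linear perturbations, and they bound the spectrum without predicting its shape. The turns that approach $F_\pm$ oscillate rapidly inside the Hubble radius, and we have not studied whether supergravity models can produce them. The prefactors in Theorems 2(c) and 4 are not optimal. Natural next steps are to find the exact supremum for light fields at a given geometric angle, and to derive similar bounds for the bispectrum.

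## Appendix A: Full Computations of the Bounds

### A.1 Optimal bounds for any background

#### A comparison lemma

Define $\varphi(f)=2\sqrt f$ for $0\le f\le1$ and $\varphi(f)=1+f$ for $f\ge1$. This function is increasing and concave, and $\varphi(0)=0$. Hence
$$\varphi(Cf)\le C\varphi(f)\qquad(C\ge1). \tag{12}$$

**Lemma.** *Let $X,Y\ge0$ be absolutely continuous for $z\ge z_1$, with*
$$|X'|\le pY,\qquad Y'\le qX+\tfrac12\kappa Y,\qquad p,q,\kappa\ge0 .$$
*Let $\bar X,\bar Y$ solve $\bar X'=p\bar Y$ and $\bar Y'=q\bar X+\frac12\kappa\bar Y$, with $\bar X\ge1+|X-1|$ and $\bar Y\ge Y$ at $z_1$. Put $f=(\bar X^2+\bar Y^2-1)\exp(-\int_{z_1}^z\kappa)$. Then*
$$|X^2+Y^2-1|\le f\exp\Big(\int_{z_1}^z\kappa\Big),\qquad f'\le(p+q)\,\varphi(f).$$

*Proof.* The coefficients are non-negative, so $|X-1|\le\bar X-1$ and $Y\le\bar Y$ hold for all $z\ge z_1$. Put $t=\bar X^2+\bar Y^2-1$. Clearly $X^2+Y^2-1\le t$. In the other direction,
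$$X^2-1\ge2(X-1)\ge-2(\bar X-1)\ge-t .$$

Since $\bar X\ge1$, we have $\bar Y^2\le t$. For $t\le1$, the product $\bar X^2\bar Y^2=\bar Y^2(1+t-\bar Y^2)$ increases with $\bar Y^2$ on $[0,t]$, so it is at most $t$. For any $t$ we have $2\bar X\bar Y\le1+t$. Thus $2\bar X\bar Y\le\varphi(t)$, and
$$t'=2(p+q)\bar X\bar Y+\kappa\bar Y^2\le(p+q)\varphi(t)+\kappa t .$$
The inequality for $f$ follows from (12). ∎

The integral $\int_0^f df/\varphi$ equals $\sqrt f$ for $f\le1$ and $1+\ln\frac{1+f}2$ for $f\ge1$. It grows by at most $\int(p+q)dz$. If $f(z_1)=0$, we conclude that
$$f\le F_+\Big(\tfrac12\int(p+q)\,dz\Big)-1. \tag{13}$$

#### The upper bound

Apply the lemma to (5), with coefficients $|p|$ and $|q|$ and with $\kappa=0$. Then (13) gives $X^2+Y^2\le F_+(\Theta_k)$. The path listed in Section 3 attains this value. It has $(X,Y)=(1,s)$ for $s\le1$, and $X=Y=e^{(s-1)/2}$ afterwards.

#### The lower bound

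Here a dot denotes $d/ds$. Put
$$L=\tfrac12\ln(X^2+Y^2),\qquad M=\max(X,Y),\qquad \rho=\min(X,Y)/M .$$
Exchange the names of $p$ and $q$ wherever $Y>X$. Then, almost everywhere,
$$\frac{\dot M}{M}=p\rho,\qquad \dot\rho=q-p\rho^2,\qquad \dot L=(p+q)\frac{\rho}{1+\rho^2}.$$

Let $\rho_2\le1$ be the largest value of $\rho$ along the path, reached at $s_2$. If $\rho_2=0$, then $L=0$ and there is nothing to prove. Otherwise define $h\in(0,\frac12]$ and $\rho_1\in(0,\rho_2)$ by
$$h=\frac{\rho_2}{1+\rho_2^2}=\frac{\rho_1}{1-\rho_1^2}. \tag{14}$$
Introduce a function $\psi(\rho)$ with $\psi(0)=0$ and
$$\psi_\rho=-h\quad\text{on }[0,\rho_1],\qquad \psi_\rho=\frac{\rho-h}{\rho^2}\quad\text{on }[\rho_1,\rho_2].$$

We claim that $|\psi_\rho|\le h$ and $|\rho-\rho^2\psi_\rho|\le h$. On the first interval this follows from $\rho+h\rho^2\le h$. On the second it follows from $h(1-\rho^2)\le\rho\le h(1+\rho^2)$. Consequently
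$$\frac{d}{ds}\big[\ln M+\psi(\rho)\big]=p(\rho-\rho^2\psi_\rho)+q\psi_\rho\ge-h .$$

We integrate this up to $s_2$, and use $\dot L\ge-h$ from $s_2$ to $S$. The result is
$$L(S)\ge\Phi(h)-hS,\qquad \Phi=\tfrac12\ln(1+\rho_2^2)-\psi(\rho_2)=L_0+hS_0, \tag{15}$$
where
$$L_0=\frac12\ln\Big(\rho_1^2+\frac{\rho_1^2}{\rho_2^2}\Big),\qquad S_0=\rho_1+\frac1{\rho_1}-\frac1{\rho_2}=2\rho_1+\rho_2 .$$

Regard $\Phi$ as a function of three independent variables $\rho_1,\rho_2,h$. Its partial derivatives with respect to $\rho_1$ and $\rho_2$ vanish by (14), so $d\Phi/dh=S_0(h)$. This derivative increases from $0$ to $2\sqrt2-1=2\Theta_*$ as $h$ runs from $0$ to $\frac12$. We can now minimize the right-hand side of (15) over $h$.

**For $S\le2\Theta_*$**, the minimum lies at $S_0(h)=S$ and equals $L_0$. It is attained by taking $(p,q)=(0,1)$ for a time $\rho_1$ and then $(-1,0)$ for a time $1/\rho_1-1/\rho_2$, which ends at $(X,Y)=(\rho_1/\rho_2,\rho_1)$.

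A path of this type that switches at any time $t$ is admissible, and it ends at $(1-t(S-t),\,t)$. The optimal path belongs to this family. Hence $e^{2L_0}$ equals the minimum in the definition of $F_-$.

**For $S\ge2\Theta_*$**, the minimum lies at $h=\frac12$, where $\rho_2=1$ and $\rho_1=\sqrt2-1$. It gives
$$X^2+Y^2\ge2(\sqrt2-1)^2e^{-(S-2\Theta_*)} .$$
Equality holds if we continue the previous path with $p=q=-\frac12$. This completes the proof of Theorem 1.

### A.2 Case 1: a given angle

For the solution in (8), redefine
$$X^2=w^2+w'^2,\qquad Y^2=|u'|^2+u^T(1+U_h)u .$$
Then $(X,Y)=(1,0)$ for $z<z_e$, and $X^2+Y^2\to\mathcal P_{\mathcal R}/\mathcal P_0$ as $z\to\infty$. Equation (7) gives
$$|X'|\le pY,\qquad Y'\le qX+\tfrac12\kappa Y+\frac{\|\delta\|\,|u||u'|}{z^2Y}, \tag{16}$$
with
$$p=\frac{|\gamma||w'||u|}{XY},\qquad q=\frac{|\gamma||w||u'|}{XY},\qquad p+q\le|\gamma| .$$
For $\delta=0$, the lemma and (13) give part (b).

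For part (c), we split the evolution at $z_1=\sqrt3/2$.

**The region $z\le z_1$.** Define the non-decreasing functions
$$\Lambda=\exp\Big(\frac12\int_0^z\kappa\Big),\quad A=1+\int_0^z\frac{|\gamma||u|}{\Lambda},\quad v=\int_0^z\frac Y\Lambda,\quad C=\int_0^z|\gamma|A .$$
Since $|X'|\le|\gamma||u|$, we have $|X-1|\le\Lambda(A-1)$ and $X\le\Lambda A$. Since $w$ and $u$ vanish at $z=0$, we also have $|w|\le z\Lambda A$ and $|u|\le\Lambda v$. Now (16) implies
$$v''\le\frac{2v}{z^2}+|\gamma|\,zA .$$

The Green function of $\partial_z^2-2/z^2$ is $\frac13(z^2/\tilde z-\tilde z^2/z)$. Both it and its $z$-derivative are non-negative for $\tilde z\le z$, and $v$ vanishes near $z=0$. It follows that
$$v\le\tfrac13z^2C,\qquad Y/\Lambda=v'\le zC .$$
For $z\le z_1$ we thus have $A'\le\frac14|\gamma|C$ and $C'=|\gamma|A$. With $\theta_1=\frac12\int_0^{z_1}|\gamma|dz$, this gives $A(z_1)\le\cosh\theta_1$ and $C(z_1)\le2\sinh\theta_1$.

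We may therefore start the lemma at $z_1$ with
$$\bar X=1+\Lambda_1(\cosh\theta_1-1),\qquad \bar Y=\sqrt3\,\Lambda_1\sinh\theta_1,\qquad\Lambda_1=\Lambda(z_1).$$
Because $\Lambda_1\ge1$, we have $\bar X^2-1\le\Lambda_1^2\sinh^2\theta_1$. Hence $f(z_1)\le4\Lambda_1^2\sinh^2\theta_1$.

**The region $z\ge z_1$.** The last term of (16) is at most $Y/z^2$, so the lemma applies with $\kappa+2/z^2$ in place of $\kappa$. By (12), $\tilde f=f/\Lambda_1^2$ obeys
$$\tilde f'\le|\gamma|\,\varphi(\tilde f)\le|\gamma|\sqrt{\tilde f(\tilde f+4)} .$$
This means that $\operatorname{arsinh}(\sqrt{\tilde f}/2)$ grows by at most $\frac12\int|\gamma|dz$. It starts at or below $\theta_1$, so $\tilde f(\infty)\le4\sinh^2\Theta$. Altogether
$$\Big|\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}-1\Big|\le4e^{4/\sqrt3}\,e^{\mathcal K}\sinh^2\Theta ,$$
and $4e^{4/\sqrt3}<41$. This completes the proof of Theorem 2.

### A.3 Case 3: a given turn rate

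Put $g=\lambda/z$. The hypotheses give $|\gamma|\le g$, $|\gamma'|\le(1+b)|g'|$, $U\ge0$ and $U'\le0$.

**The region $z\le1/\lambda$.** Use $E_1$ from Section 4.2. Since $\Psi(0)=0$, we have $|\Psi(z)|\le z\sup_{[0,z]}\sqrt{E_1}$. Therefore
$$E_1'\le2|\gamma||\Psi||\Psi'|\le2\lambda\sup_{[0,z]}E_1 ,$$
and Grönwall's inequality gives $E_1(1/\lambda)\le e^2$.

**The region $z\ge1/\lambda$.** Define
$$\Delta=\tfrac12\lambda^{-2/3},\qquad d=\max(|g-1|,\Delta),\qquad \Sigma=d+g-1 .$$
The function $\Sigma$ is non-negative and non-increasing in $z$, and it vanishes for $g\le1-\Delta$. Moreover $K+\Sigma\ge d$.

The energy $E=|\Psi'|^2+\Psi^T(K+\Sigma)\Psi$ tends to $\mathcal P_{\mathcal R}/\mathcal P_0$. At $z=1/\lambda$, where $g=\lambda^2$, it satisfies $E\le(2g+d)E_1\le3e^2\lambda^2$. Its derivative obeys
$$E'=2\Sigma\,\Psi\cdot\Psi'+\Psi^T(K'+\Sigma')\Psi\le\Big(\frac{\Sigma}{\sqrt d}+\frac{|\gamma'|}{d}\Big)E .$$

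For $g\ge1+\Delta$ we have $\Sigma/\sqrt d=2\sqrt{g-1}$. In the window $|g-1|\le\Delta$, whose length in $z$ is $2\Delta\lambda/(1-\Delta^2)$, we have $\Sigma/\sqrt d\le2\sqrt\Delta$. Hence
$$\int\frac{\Sigma}{\sqrt d}\,dz\le2\int_0^\lambda\sqrt{\frac\lambda z-1}\,dz+\frac{4\Delta^{3/2}\lambda}{1-\Delta^2}\le\pi\lambda+2 .$$
The other term gives
$$\int\frac{|\gamma'|}{d}\,dz\le(1+b)\int_0^{\lambda^2}\frac{dg}{d}\le(1+b)\Big(2+\ln4+\frac{10}3\ln\lambda\Big).$$
Adding all contributions,
$$\ln\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}\le\pi\lambda+4+\ln3+2\ln\lambda+(1+b)\Big(2+\ln4+\frac{10}3\ln\lambda\Big)\le\pi\lambda+(9+4b)(1+\ln\lambda),$$
which is (10).

Finally, the constant turn of [4] is a limit of the turns allowed here. Switch it on at $z_i\gg\lambda$ and off at $z_e\ll1/\lambda$, in each case over $1/b$ e-folds. At fixed $\lambda$ and $b$, the estimates above show that the switching changes the limit (8) by terms that vanish as $z_i\to\infty$ and $z_e\to0$. The exponent in (10) therefore cannot be lowered.
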